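\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Hm}{\mathbb H^m_{\mathbb C}}

\begin{document}

\title[Maximal representations in rank 2]{A short proof of the rigidity of maximal representations of complex hyperbolic lattices in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free uniform lattice in $\SU(m,1)$ and let $G$ be $\SU(p,2)$, $\SO_0(p,2)$ or $\Sp(2,\R)$. Koziarz and Maubon proved a Milnor--Wood inequality for representations of $\Gamma$ in $G$, and showed that for $m>1$ the maximal representations come from totally geodesic embeddings of complex hyperbolic space. We give a short proof of their theorem. It rests on one slope inequality, which bounds the Toledo invariant in terms of the generic rank of a component of the Higgs field and which follows from the fact that the Higgs field commutes with its square. Neither systems of Hodge bundles nor foliations are used. A final section, not needed in rank 2, extends the argument to $\SU(p,q)$.
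\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free uniform lattice in $\SU(m,1)$, and let $M=\Gamma\backslash\Hm$ be the associated closed complex hyperbolic manifold, with metric $g$ and K\"ahler form $\omega$. Let $G$ be a Lie group of Hermitian type, and let $\X$ be its symmetric space, with metric $g_\X$ and K\"ahler form $\omega_\X$. Both metrics are scaled to have minimal holomorphic sectional curvature $-1$. The Toledo invariant of a representation $\rho:\Gamma\to G$ is
\[
\tau(\rho)=\frac1{m!}\int_M f^*\omega_\X\wedge\omega^{m-1},
\]
where $f:\Hm\to\X$ is a smooth $\rho$-equivariant map. Being a characteristic number, it does not depend on $f$ and does not change when $\rho$ is deformed. It satisfies the Milnor--Wood inequality $|\tau(\rho)|\le\rk\X\,\Vol(M)$, and $\rho$ is called maximal when equality holds.

For targets of rank one, maximal representations were described by Toledo \cite{T} when $m=1$ and by Corlette \cite{C} when $m>1$. Burger and Iozzi \cite{BI} proved the inequality in general using bounded cohomology. The first description of the equality case with $m>1$ and a target of higher rank is the following theorem of Koziarz and Maubon \cite{KM1}. Our purpose is to give a simpler proof of it.

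\begin{theo}\label{main}
Let $G$ be $\SU(p,2)$ with $p\ge2$, $\SO_0(p,2)$ with $p\ge3$, or $\Sp(2,\R)$. Every representation $\rho:\Gamma\to G$ satisfies $|\tau(\rho)|\le2\Vol(M)$.

Suppose that $m>1$ and that equality holds. Then $G=\SU(p,2)$ with $p\ge2m$, and $\rho$ is reductive, faithful and discrete. Moreover $\rho(\Gamma)$ preserves, and acts cocompactly on, a holomorphic totally geodesic copy of $\Hm$ in $\X$ of holomorphic sectional curvature $-1/2$.
\end{theo}

The earlier proofs start, as ours does, from the Higgs bundle $(E=V\oplus W,\theta)$ of a reductive representation. For $G=\SU(p,2)$ the bundle $W$ has rank 2 and the Toledo invariant is its degree. This degree is easy to bound when $W$ is semistable. The difficulty is that a destabilizing line subsheaf of $W$ need not generate a useful $\theta$-invariant subsheaf.

Two ways around this difficulty are known. In \cite{KM1}, the Higgs bundle is degenerated to a system of Hodge bundles by the $\C^*$-action on Simpson's moduli space. The possible limits are studied case by case, and semicontinuity brings the information back to the original bundle. The extensions to varieties of general type \cite{KM2,CG} use the same degeneration. In \cite{KM3}, Koziarz and Maubon treat all classical groups by passing to the projectivized tangent bundle of $M$. They develop a stability theory along its tautological foliation, and use Ratner's theorem in the equality case. Chaput and Maubon \cite{CM} extend this foliated approach to the exceptional groups. Pozzetti \cite{P} obtained rigidity by bounded cohomology under an assumption on the Zariski closure of the image.

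We work with the original Higgs bundle on $M$ throughout. Let $T$ be the holomorphic tangent bundle of $M$, and let $n\le 2m$ be the generic rank of $\theta:W\otimes T\to V$. We prove that
\begin{equation}\label{intro}
\tau(\rho)\le\frac{2n}{2+n}\cdot\frac{m+1}{m}\,\Vol(M).
\end{equation}
The new point is an alternative for a destabilizing line $L\subset W$. If $\theta(L\otimes T)$ has rank at least $n/2$, the estimate for semistable $W$ remains valid. If its rank is smaller, then $L$ is invariant under $\theta^2$, because $\theta^2$ commutes with $\theta$, and the same estimate applies to $L$. Inequality \eqref{intro} contains the Milnor--Wood inequality, and it shows at once that a representation with $\tau(\rho)=2\Vol(M)$ has $n=2m$. From there we conclude essentially as in \cite{KM1}.

Apart from classical facts on symmetric spaces, we use only the existence and semistability of the Higgs bundle, the semistability of $T$ and of tensor products, and the Ahlfors--Schwarz lemma. All of these are also used in \cite{KM1}. No result of \cite{KM1,KM2,KM3} or \cite{BI} is assumed.

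The method is not limited to rank 2. With one more page it gives the following statement, whose rigidity part is the unitary case of the main theorem of \cite{KM3}. For $q=2$ the second bound is \cite[Proposition 1.2]{KM1}.

\begin{theo}\label{higher}
Let $p\ge q\ge1$. Every representation $\rho:\Gamma\to\SU(p,q)$ satisfies
\[
|\tau(\rho)|\le q\Vol(M)\qquad\text{and}\qquad|\tau(\rho)|\le\frac{pq}{p+q}\cdot\frac{m+1}{m}\,\Vol(M).
\]
If $m>1$ and $\rho$ is maximal, then $p\ge qm$ and the other conclusions of Theorem~\ref{main} hold, with curvature $-1/q$.
\end{theo}

Section~\ref{higgs} collects the facts we need on slopes and Higgs bundles. Theorem~\ref{main} is proved in Section~\ref{su} for $\SU(p,2)$ and $\Sp(2,\R)$, and in Section~\ref{so} for $\SO_0(p,2)$. Section~\ref{any} proves Theorem~\ref{higher} and plays no part in the proof of Theorem~\ref{main}.

\section{Representations, semistable sheaves and Higgs bundles}\label{higgs}

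\subsection{Slopes}

The manifold $M$ is projective, since its canonical bundle is positive. All sheaves are coherent. We normalize degrees by
\[
\deg F=\frac{4\pi}{m!\,\Vol(M)}\int_Mc_1(F)\wedge\omega^{m-1},
\]
and write $\mu(F)=\deg F/\rk F$. The degree is additive in exact sequences, nonnegative on torsion sheaves and zero on flat bundles. The Ricci tensor of $M$ is $-\frac{m+1}2g$, so that
\[
\mu(T)=-\kappa,\qquad\text{where }\kappa=\frac{m+1}m.
\]

A torsion-free sheaf is semistable if no nonzero subsheaf has larger slope. This is automatic in rank one. The bundle $T$ is semistable because $M$ is K\"ahler--Einstein \cite[Theorem V.8.3]{K}, and the tensor product of a semistable sheaf with a semistable vector bundle is semistable \cite[Theorem 3.1.4]{HL}. Hence, if $F$ is semistable and $Q$ is any quotient of $F\otimes T$, possibly with torsion, then
\begin{equation}\label{quot}
\deg Q\ge\rk Q\cdot(\mu(F)-\kappa).
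\end{equation}

The generic fibre of a sheaf is a vector space over the field $\C(M)$. Saturated subsheaves of a vector bundle (those with torsion-free quotient) correspond to subspaces of its generic fibre. Inclusion in a saturated subsheaf can be checked on generic fibres.

\subsection{Higgs bundles}\label{bundles}

Let $G$ be $\U(p,q)$, $\SU(p,q)$ or $\SO_0(p,2)$, acting on $\E=\C^{p+q}$ or $\R^{p+2}$. Then $\X$ is the space of maximal negative subspaces of $\E$. A representation $\rho:\Gamma\to G$ is reductive if the Zariski closure of its image is reductive, or equivalently if $\E$ is completely reducible.

An equivariant map $f:\Hm\to\X$ is the same thing as a maximal negative subbundle $W$ of the flat bundle $E\to M$ with fibre $\E$. Put $V=W^\perp$. In the orthogonal case we complexify these three bundles. The flat connection is the sum of a connection $\nabla$ preserving $V$ and $W$, and of a 1-form exchanging them. The $(1,0)$-part of this form is the Higgs field $\theta:E\otimes T\to E$. For a subsheaf $F\subset E$, we denote by $\theta F$ the image of $F\otimes T$ under $\theta$, and we put $\theta^2F=\theta(\theta F)$.

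If $\rho$ is reductive, $f$ can be chosen harmonic by Corlette's theorem \cite{C}, applied to the adjoint group of $G$. We always make this choice. By Sampson \cite{Sa} and Simpson \cite{S1,S2}, the following then hold.
\begin{itemize}
\item[(H1)] $\nabla^{0,1}$ is a holomorphic structure on $E$, for which the splitting $E=V\oplus W$ and the field $\theta$ are holomorphic.
\item[(H2)] $\theta(X)\theta(Y)=\theta(Y)\theta(X)$ for all $X,Y\in T$.
\item[(H3)] Every subsheaf $F\subset E$ with $\theta F\subset F$ has $\deg F\le0$.
\end{itemize}
We use (H3) through the following estimate, which appears in \cite{KM1} for semistable $F$.

\begin{lemma}\label{basic}
Let $F\subset W$ be a subsheaf of rank $k>0$, and let $r=\rk\theta F$. Assume that $\theta^2F\subset F$ and that
\begin{equation}\label{hyp}
\deg\theta F\ge r(\mu(F)-\kappa).
\end{equation}
Then $\mu(F)\le\frac r{k+r}\,\kappa$. Condition \eqref{hyp} holds whenever $F$ is semistable.
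\end{lemma}

\begin{proof}
The subsheaf $F\oplus\theta F$ of $W\oplus V$ is $\theta$-invariant. So (H3) gives
\[
0\ge\deg F+\deg\theta F\ge(k+r)\mu(F)-r\kappa.
\]
The last assertion is \eqref{quot}.
\end{proof}

\subsection{Deformation to a reductive representation}

The next lemma is standard. A subspace is called isotropic if the form vanishes identically on it.

\begin{lemma}\label{ss}
A non reductive representation $\rho:\Gamma\to G$ can be deformed to a reductive one which preserves each summand of a decomposition $\E=I\oplus I'\oplus\E_0$, where $I$ and $I'$ are nonzero isotropic subspaces and $\E_0=(I\oplus I')^\perp$.
\end{lemma}

\begin{proof}
Take a maximal chain $0=I_0\subsetneq\dots\subsetneq I_k=I$ of invariant isotropic subspaces. The representations $I_j/I_{j-1}$ are irreducible, and so are $I_{j-1}^\perp/I_j^\perp$ by duality. The space $I^\perp/I$ contains no nonzero invariant isotropic subspace. Each of its invariant subspaces $S$ therefore satisfies $S\cap S^\perp=0$, so $I^\perp/I$ is completely reducible. In particular $I\neq0$.

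Split the flag $I_1\subset\dots\subset I_k\subset I_k^\perp\subset\dots\subset I_1^\perp\subset\E$ by a grading $\E=\E_{-k}\oplus\dots\oplus\E_k$, with $\E_{-k}=I_1$ and $\E_i\perp\E_j$ for $i+j\ne0$. Let $a_t\in G$ act on $\E_j$ by $e^{jt}$. As $t\to+\infty$, the representation $a_t\rho a_t^{-1}$ converges to the block diagonal part of $\rho$, which is completely reducible. Take $I'=\E_1\oplus\dots\oplus\E_k$.
\end{proof}

\section{The case $G=\SU(p,2)$}\label{su}

We consider representations into $\U(p,q)$ with $p\ge q$ and $q\in\{1,2\}$. The case $q=1$ will serve to exclude non reductive representations. The restriction on $q$ is used only in the proof of Proposition~\ref{key}.

\subsection{The symmetric space and the Toledo invariant}\label{space}

We refer to \cite{He} for the geometry of $\X$. Its tangent vectors are $p\times q$ matrices $A$, and the holomorphic sectional curvature in the direction $A$ is
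\begin{equation}\label{curv}
-\tr\bigl((A^*A)^2\bigr)\big/\bigl(\tr A^*A\bigr)^2\in[-1,-1/q].
\end{equation}
The Ricci tensor is $-\frac{p+q}2g_\X$, and $f^*T^{1,0}\X=\Hom(W,V)$. Since $E$ is flat, $c_1(\Hom(W,V))=-(p+q)c_1(W)$ in real cohomology. Thus $[f^*\omega_\X]=4\pi c_1(W)$, that is,
\begin{equation}\label{tau}
\tau(\rho)=\deg W\cdot\Vol(M).
\end{equation}
Complex conjugation of matrices induces an antiholomorphic isometry of $\X$, so $\tau(\bar\rho)=-\tau(\rho)$. It is therefore enough to bound $\deg W$ from above, and to study maximal representations with $\deg W=q$.

The Higgs field has two components, $\beta:W\otimes T\to V$ and $\gamma:V\otimes T\to W$. They represent $\partial f$ and the adjoint of $\bar\partial f$. In particular $f$ is holomorphic if and only if $\gamma=0$.

\subsection{Proof of the Milnor--Wood inequality}

\begin{prop}\label{key}
Let $\rho:\Gamma\to\U(p,q)$ be reductive, with $q\le2$, and let $n=\rk\theta W$. Then
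\[
\mu(W)\le\frac n{q+n}\,\kappa.
\]
\end{prop}

\begin{proof}
We always have $\theta^2W\subset W$. If $W$ is semistable, apply Lemma~\ref{basic} to $F=W$. Otherwise $q=2$, and $W$ has a saturated subsheaf $L$ of rank one with
\[
\deg L=\mu(W)+e,\qquad\deg(W/L)=\mu(W)-e,\qquad e>0.
\]
Let $r=\rk\theta L$.

Suppose first that $2r\ge n$. The sheaves $\theta L$ and $\theta W/\theta L$ are quotients of $L\otimes T$ and $(W/L)\otimes T$, of ranks $r$ and $n-r$. By \eqref{quot},
\[
\deg\theta W\ge r(\mu(W)+e-\kappa)+(n-r)(\mu(W)-e-\kappa)\ge n(\mu(W)-\kappa).
\]
So Lemma~\ref{basic} again applies to $F=W$.

Suppose now that $2r<n$. We claim that $\theta^2L\subset L$, and we check this on generic fibres. If some $\phi=\theta(X)\theta(Y)$ did not preserve $L$, we would have $W=L+\phi L$. By (H2), $\phi$ commutes with every $\theta(Z)$, so $\theta W=\theta L+\phi(\theta L)$. This would give $n\le2r$, and the claim follows. Lemma~\ref{basic} now applies to $F=L$, and
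\[
\mu(W)<\deg L\le\frac{2r}{2+2r}\,\kappa<\frac n{2+n}\,\kappa.\qedhere
\]
\end{proof}

The sheaf $\theta W$ is a quotient of $W\otimes T$, so $n\le qm$. As $n/(q+n)$ is strictly increasing in $n$, a reductive representation satisfies
\begin{equation}\label{MW}
\deg W\le q\cdot\frac{qm}{q+qm}\cdot\frac{m+1}m=q,\qquad\text{with equality only if }n=qm.
\end{equation}

\subsection{Non reductive representations}\label{nonred}

Let $\rho$ be non reductive. Deform it as in Lemma~\ref{ss}, which does not change $\deg W$, and put $d=\dim I\ge1$. The flat bundle becomes the orthogonal sum of $I\oplus I'$, of signature $(d,d)$, and of a reductive flat bundle $E_0$ of signature $(p-d,q-d)$. We may compute the Toledo invariant with $W=W'\oplus W_0$, where $W'$ and $W_0$ are maximal negative subbundles of these two summands.

The bundle $W'$ meets the isotropic bundle $I'$ trivially. It therefore projects isomorphically onto the flat bundle $I$, and $\deg W'=0$. If $d=q$ then $W_0=0$, and otherwise \eqref{MW} applies to $E_0$. In both cases
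\[
\deg W=\deg W_0\le q-d<q.
\]
Hence $|\tau(\rho)|\le q\Vol(M)$ for all representations, and maximal representations are reductive.

\subsection{Maximal representations}\label{max}

Assume that $m>1$ and $\deg W=q$. Then $\rho$ is reductive and $n=qm$ by \eqref{MW}. In other words $\beta:W\otimes T\to V$ is generically injective, and in particular $p\ge qm$. The rest of the argument follows \cite{KM1}.

For $v\in V$ and $X,Y\in T$, property (H2) says that
\[
\beta\bigl(\gamma(X)v\otimes Y-\gamma(Y)v\otimes X\bigr)=0.
\]
Given $X\ne0$, choose $Y$ independent of $X$, which is possible as $m>1$. Wherever $\beta$ is injective we get $\gamma(X)v=0$. Thus $\gamma=0$ and $f$ is holomorphic.

The Ahlfors--Schwarz lemma \cite{R} states that a holomorphic map from the disc of curvature $-1$ to a K\"ahler manifold of holomorphic sectional curvature at most $-1/q$ multiplies squared lengths by at most $q$. Applied to the complex geodesics of $\Hm$, it shows that the form $q\omega-f^*\omega_\X$ is semipositive. But
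\[
\frac1{m!}\int_M(q\omega-f^*\omega_\X)\wedge\omega^{m-1}=q\Vol(M)-\tau(\rho)=0.
\]
So $f^*g_\X=qg$, and $f$ is an immersion whose induced metric has holomorphic sectional curvature $-1/q$. Let $B$ be its second fundamental form and $K_\X$ the holomorphic sectional curvature of $\X$. For every unit vector $\xi$ tangent to the image, the Gauss equation gives
\[
-1/q=K_\X(\xi)-2|B(\xi,\xi)|^2\le-1/q-2|B(\xi,\xi)|^2.
\]
Hence $B=0$ and $f$ is totally geodesic.

Geodesics of $\X$ are globally minimizing, so $f$ multiplies all distances by $\sqrt q$. It is thus an equivariant embedding onto a holomorphic totally geodesic copy of $\Hm$ of curvature $-1/q$. The action of $\Gamma$ on this copy through $\rho$ is conjugate by $f$ to its action on $\Hm$, which is free, proper and cocompact. In particular $\rho$ is faithful and discrete. This proves Theorem~\ref{main} for $\SU(p,2)$.

\subsection{The group $\Sp(2,\R)$}\label{sp}

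The standard embedding $\Sp(2,\R)\subset\SU(2,2)$ identifies the symmetric space of $\Sp(2,\R)$ with a holomorphic totally geodesic submanifold, whose tangent vectors are the symmetric matrices. Symmetric matrices of rank one have curvature $-1$ by \eqref{curv}. So the induced metric is the normalized one, and the embedding preserves the Toledo invariant. The inequality follows. It is strict for $m>1$, since then $p=2<2m$.

\section{The case $G=\SO_0(p,2)$}\label{so}

\subsection{The symmetric space and the Toledo invariant}

Here $V$ is the complexification of a real bundle, so $\deg V=0$. The bundle $W$ is the complexification of an oriented plane bundle, so it is the sum $L\oplus L^{-1}$ of its two isotropic line subbundles. These are preserved by $\nabla$, hence holomorphic when $f$ is harmonic. With a suitable choice of $L$ we have $f^*T^{1,0}\X=\Hom(L,V)$, which has degree $-p\deg L$. The Ricci tensor of $\X$ is $-\frac p2g_\X$, and as in Section~\ref{space} we obtain
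\[
\tau(\rho)=\deg L\cdot\Vol(M).
\]

\subsection{Proof of the Milnor--Wood inequality}

The following bound is also from \cite{KM1}. Its proof again turns on whether $\theta^2$ preserves $L$.

\begin{prop}
Every representation $\rho:\Gamma\to\SO_0(p,2)$ satisfies $|\tau(\rho)|\le\frac{m+1}m\Vol(M)$.
\end{prop}

\begin{proof}
By Lemma~\ref{ss} we may assume that $\rho$ is reductive. If $\theta^2L\subset L$, Lemma~\ref{basic} gives $\deg L<\kappa$. If not, $\theta^2$ induces a nonzero morphism $L\otimes T\otimes T\to W/L=L^{-1}$. Its source is semistable of slope $\deg L-2\kappa$, so $\deg L-2\kappa\le-\deg L$. In both cases $\deg L\le\kappa$. The same argument applies to $L^{-1}$.
\end{proof}

Since $(m+1)/m\le2$, with strict inequality for $m>1$, the proof of Theorem~\ref{main} is complete.

\section{The case $G=\SU(p,q)$}\label{any}

We now remove the restriction on $q$ from Proposition~\ref{key}. The alternative $2r\ge n$ or $2r<n$ is replaced by the Harder--Narasimhan filtration of the linear map $W\otimes T\to V$ over $\C(M)$, viewed as a Kronecker module with the stability notion of \cite{Ki}. We construct this filtration directly. Comparing filtrations by partial summation is an idea used by Viehweg and Zuo \cite{VZ} for Arakelov inequalities. We need it in this form: if $x_1\ge\dots\ge x_k$ and all the partial sums $y_1+\dots+y_j$ are nonnegative, then
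\begin{equation}\label{abel}
\sum_jx_jy_j\ge x_k\sum_jy_j.
\end{equation}

\begin{prop}\label{keyq}
Proposition~\ref{key} holds for every $q\ge1$.
\end{prop}

\begin{proof}
\emph{The filtration.} For a subspace $F$ of the generic fibre of $W$, put $r(F)=\rk\theta F$. Since $\theta(F+F')=\theta F+\theta F'$ and $\theta(F\cap F')\subset\theta F\cap\theta F'$, we have
\begin{equation}\label{submod}
r(F+F')+r(F\cap F')\le r(F)+r(F').
\end{equation}
Start from $W_0=0$. Given $W_{i-1}\ne W$, let $s_i$ be the largest number such that
\begin{equation}\label{defs}
r(F)-r(W_{i-1})\ge s_i(\rk F-\rk W_{i-1})\qquad\text{for all }F\supset W_{i-1}.
\end{equation}
Some $F\ne W_{i-1}$ gives equality, and by \eqref{submod} the subspaces giving equality are closed under sums. Let $W_i$ be the largest one. We obtain a filtration $0=W_0\subsetneq\dots\subsetneq W_l=W$ by saturated subsheaves, and the maximality of $W_i$ gives $0\le s_1<\dots<s_l$.

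Let $\phi=\theta(X)\theta(Y)$, acting on the generic fibre of $E$, and let $c\in\C$ not be an eigenvalue of $\phi$. The automorphism $\phi-c$ preserves $W$ and commutes with every $\theta(Z)$. It therefore preserves the function $r$, and hence each $W_i$. So $\theta^2W_i\subset W_i$, and (H3) gives
\begin{equation}\label{partial}
\deg W_i+\deg\theta W_i\le0\qquad\text{for all }i.
\end{equation}

\emph{The graded pieces.} Put $Q_i=W_i/W_{i-1}$, $R_i=\theta W_i/\theta W_{i-1}$ and $q_i=\rk Q_i$, so that $\rk R_i=s_iq_i$. Fix $i$, and lift the usual Harder--Narasimhan filtration of the sheaf $Q_i$ to $W_{i-1}=F_0\subset\dots\subset F_k=W_i$. The quotients $F_j/F_{j-1}$ are semistable, with ranks $a_j$ and decreasing slopes $\mu_j$. The sheaf $\theta F_j/\theta F_{j-1}$ is a quotient of $(F_j/F_{j-1})\otimes T$. Call its rank $b_j$.

By \eqref{defs}, the numbers $b_j-s_ia_j$ have nonnegative partial sums, and their total is zero. Using \eqref{quot} and then \eqref{abel}, we get
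\begin{equation}\label{piece}
\deg R_i\ge\sum_jb_j(\mu_j-\kappa)\ge s_i\sum_ja_j(\mu_j-\kappa)=s_i(\deg Q_i-q_i\kappa).
\end{equation}

\emph{Summation.} Let $d_i=\deg Q_i+\deg R_i$. By \eqref{piece} we have $(1+s_i)\deg Q_i\le d_i+s_iq_i\kappa$. Therefore
\[
\deg W\le\sum_i\frac{d_i}{1+s_i}+\kappa\sum_iq_i\frac{s_i}{1+s_i}.
\]
The partial sums of the $d_i$ are nonpositive by \eqref{partial}, and the weights $1/(1+s_i)$ are positive and decreasing. So the first sum is nonpositive by \eqref{abel}. Since $\sum q_i=q$, $\sum q_is_i=n$ and $s\mapsto s/(1+s)$ is concave, the second sum is at most $qn/(q+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
With Proposition~\ref{keyq} in hand, \eqref{MW} and Sections~\ref{nonred} and~\ref{max} apply unchanged for all $q$. They give the first bound and the rigidity statement. The second bound follows from Proposition~\ref{keyq}, the inequality $n\le p$ and Lemma~\ref{ss}.
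\end{proof}

Theorem~\ref{higher} also rules out maximal representations into the remaining classical groups when $m>1$. For $\Sp(k,\R)\subset\SU(k,k)$, argue as in Section~\ref{sp}. For $\SO^*(2k)\subset\SU(k,k)$, the tangent vectors are the skew-symmetric matrices, on which the minimum of \eqref{curv} is $-1/2$. The embedding thus doubles the Toledo invariant. For $k\ge4$ and $m>1$, the second bound then gives
\[
|\tau(\rho)|\le\frac k4\cdot\frac{m+1}m\,\Vol(M)\le\frac{3k}8\Vol(M)<\lfloor k/2\rfloor\Vol(M).
\]
This includes the two rank 2 groups $\SO^*(8)$ and $\SO^*(10)$, which Theorem~\ref{main} leaves out.

\end{document}
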